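\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\hg}{\mathfrak{h}} \nc{\kg}{\mathfrak{k}}
\nc{\mg}{\mathfrak{m}} \nc{\pg}{\mathfrak{p}} \nc{\ag}{\mathfrak{a}}
\nc{\qg}{\mathfrak{q}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\lb}{[\cdot,\cdot]} \nc{\unm}{\tfrac{1}{2}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\Id}{\operatorname{Id}} \nc{\tr}{\operatorname{tr}}
\nc{\Ricci}{\operatorname{Ric}} \nc{\grad}{\operatorname{grad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Negative intermediate Ricci curvature on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

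\begin{document}

\begin{abstract}
By theorems of Kobayashi and Heintze, a homogeneous manifold of negative sectional curvature is contractible, and it is symmetric if it has a compact quotient. Both statements fail for negative Ricci curvature. We study them under the intermediate conditions $\Ricci_k<0$ in dimension $n$. We show that every homotopy type of homogeneous manifolds occurs with $k=O(n^{1-\eta})$ for some $\eta>0$, whereas only Euclidean space occurs when $k\le\frac1{13}\log n$. We also prove that a locally homogeneous manifold of finite volume with $\Ricci_k<0$ and $9(k-1)<n-1$ is locally symmetric of rank one. This range is optimal up to the constant.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold of dimension $n$ has \emph{negative $k$-th intermediate Ricci curvature}, written $\Ricci_k<0$, if
$$
\sec(v,e_1)+\dots+\sec(v,e_k)<0
$$
for all orthonormal vectors $v,e_1,\dots,e_k$. These conditions become weaker as $k$ grows, from negative sectional curvature ($k=1$) to negative Ricci curvature ($k=n-1$). Our subject is what they imply for homogeneous manifolds, which are always assumed connected.

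The two extreme cases behave very differently. For $k=1$, a homogeneous manifold is diffeomorphic to $\RR^n$ (Kobayashi \cite{Ko}), it is a solvmanifold \cite{H1}, and it is symmetric if it has a compact quotient (Heintze \cite{H2}). For $k=n-1$, there are examples on $\mathrm{SL}_m(\RR)$, $m\geq 3$, and on many other simple Lie groups (see \cite{LD}, \cite{DLM}), and also on Lie groups with a compact Levi factor (see \cite{W1}, \cite{W2}, \cite{LW1}). We refer to \cite{LW2} for a survey. This raises the problem of finding how large $k$ can be before the theorems of Kobayashi and Heintze fail. Homogeneous spaces with $\Ricci_k>0$ and small $k$ are studied in \cite{DGM}, but we know of no previous work on this problem.

We first show that Kobayashi's theorem fails in the range $k\le\varepsilon n$ for every $\varepsilon>0$, and that no homotopy obstruction remains there. Recall that any homogeneous manifold is homotopy equivalent to a quotient $K/H$ of a compact connected Lie group, and that $K/H$ is an orbit of an orthogonal representation of $K$ (see \cite{Mo}, \cite{P}).

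\begin{theorem}\label{flex}
Let $K$ be a compact connected Lie group and let $K/H$ be an orbit of dimension $r\ge1$ of an orthogonal representation of $K$ on $\RR^s$. There is a constant $C$ such that, for all sufficiently large $n$, the manifold $K/H\times\RR^{n-r}$ admits a homogeneous metric with $\Ricci_k<0$ for some
$$
k\le C\,n^{1-\frac1{5s}}.
$$
If $H$ is trivial, this is a left-invariant metric on a Lie group with maximal compact subgroup $K$.
\end{theorem}

On the other hand, for each fixed $k$ Kobayashi's theorem holds in all but finitely many dimensions.

\begin{theorem}\label{rigid}
A homogeneous manifold of dimension $n\ge e^{13k}$ with $\Ricci_k<0$ is diffeomorphic to $\RR^n$ and admits a transitive solvable group of isometries.
\end{theorem}

Heintze's theorem turns out to be much more robust, as it holds in a linear range.

\begin{theorem}\label{finvol}
Let $N$ be a complete locally homogeneous manifold of finite volume and dimension $n$. If $N$ has $\Ricci_k<0$ and $9(k-1)<n-1$, then $N$ is locally symmetric of rank one.
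\end{theorem}

The coefficient $9$ cannot be replaced by any number less than $2$, since a product of two closed hyperbolic $m$-manifolds has $\Ricci_{m+1}<0$. We do not determine the best coefficient. Nor do we determine the order of the least $k$ for which a non-contractible homogeneous example exists in dimension $n$: our results place it between $\log n$ and a power of $n$ smaller than one. For left-invariant metrics, we do show that the exponent in Theorem \ref{flex} must tend to $1$ with the rank of a simple group $K$ (see Proposition \ref{rank}).

The examples have Lie algebra $(\RR Z\oplus\kg)\ltimes V$. These algebras, and the method of degenerating them to solvable ones, were used for Ricci curvature by Will \cite{W1}, \cite{W2}. We need a different limit, in which a complement of $\hg$ in $\kg$ becomes abelian and acts by nilpotent operators which are close to being normal. Both obstructions come from a homogeneous geodesic along which all Killing fields oscillate.

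\section{Preliminaries and notation}

\subsection{Jacobi operators}
For a tangent vector $v\ne0$, we denote by $R_v=R(\cdot,v)v$ the Jacobi operator on $v^\perp$. Then $\Ricci_k<0$ if and only if the sum of the $k$ largest eigenvalues of every $R_v$ is negative. In that case $R_v$ has at most $k-1$ non-negative eigenvalues, and $\Ricci_l<0$ for $k\le l\le n-1$.

\subsection{Degenerations}
Let $G/H$ be a homogeneous space with $H$ compact, let $\ggo=\hg\oplus\pg$ be an $\Ad(H)$-invariant decomposition and let $\ip$ be an $\Ad(H)$-invariant inner product on $\pg$. The curvature at the origin is
\begin{equation}\label{nomizu}
R(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]_\pg}-\ad [X,Y]_\hg|_\pg ,
\end{equation}
where $2\la\Lambda_XY,U\ra=\la[X,Y]_\pg,U\ra+\la[U,X]_\pg,Y\ra+\la X,[U,Y]_\pg\ra$ (see \cite[Chapter X]{KN}). For $\phi\in\mathrm{GL}(\ggo)$ we write $\phi\cdot\lb=\phi[\phi^{-1}\cdot,\phi^{-1}\cdot]$. We will use the following form of a well-known principle (cf.\ \cite[Proposition 1]{NN}).

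\begin{proposition}\label{limit}
Let $\phi_t\in\mathrm{GL}(\ggo)$ preserve $\pg$, restrict to the identity on $\hg$ and commute with $\Ad(H)$. Suppose that $\phi_t\cdot\lb\to\mu$ as $t\to\infty$, and that $\mu(\pg,\pg)\subset\pg$. If the metric Lie algebra $(\pg,\mu,\ip)$ has $\Ricci_k<0$, then so does the invariant metric $\la\phi_t\cdot,\phi_t\cdot\ra$ on $G/H$ for large $t$.
\end{proposition}

\begin{proof}
The map $\phi_t$ identifies the curvature of this metric with the tensor \eqref{nomizu} of $(\phi_t\cdot\lb,\ip)$. These tensors converge to the curvature of $(\pg,\mu,\ip)$, and the set of orthonormal $(k+1)$-frames is compact.
\end{proof}

Our limits will be orthogonal semidirect products $\ag\ltimes V$ with $\ag$ and $V$ abelian. For $a\in\ag$, let $S_a$ and $A_a$ be the symmetric and skew-symmetric parts of $D_a=\ad a|_V$, and let $\{a_i\}$ be an orthonormal basis of $\ag$. For $a,b\in\ag$ and $x,y\in V$, the Koszul formula gives
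$$
\nabla_ab=0,\quad \nabla_ay=A_ay,\quad \nabla_ya=-S_ay,\quad \nabla_xy=\sum_i\la S_{a_i}x,y\ra a_i .
$$
It follows that
\begin{equation}\label{curv}
\begin{aligned}
R(y,a)b&=-(S_bS_a+[S_b,A_a])y,\\
\la R(x,y)y',x'\ra&=\sum_i\big(\la S_{a_i}x,y'\ra\la S_{a_i}y,x'\ra-\la S_{a_i}y,y'\ra\la S_{a_i}x,x'\ra\big).
\end{aligned}
\end{equation}
The components of $R$ with all four arguments in $\ag$ vanish. So do those with an odd number of arguments in $V$, since $a+y\mapsto a-y$ is an isometric automorphism. All other components follow from \eqref{curv} by the symmetries of $R$.

\subsection{Maximal compact subgroups}\label{maxcomp}
Let $G$ be a connected Lie group and $H$ a compact subgroup. There exist a connected maximal compact subgroup $K\supset H$ and a submanifold $\mathcal E\subset G$, diffeomorphic to a Euclidean space and invariant under conjugation by $K$, such that the product map $\mathcal E\times K\to G$ is a diffeomorphism (see \cite[Theorem XV.3.1]{Ho}). Thus $G/H$ is diffeomorphic to $\mathcal E\times K/H$, and the projection
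$$
\Pi:G/H\to K/H
$$
is a $K$-equivariant retraction. In particular, $G/H$ is diffeomorphic to a Euclidean space unless $\dim K/H>0$.

\section{Inner products with $\Ricci_k<0$}

In this section we prove Theorem \ref{flex}. Let $w_0\in\RR^s$ have stabilizer $H$ and let $\kg=\hg\oplus\mg$ be an $\Ad(H)$-invariant decomposition. The map $X\mapsto Xw_0$ is injective on $\mg$.

Let $\mathcal P_d$ be the space of real polynomials on $\RR^s$ of degree at most $d$. In order to reach every large dimension, we add a trivial summand and set
$$
V=\mathcal P_d\oplus\RR^l,\qquad d\ge1,\quad 0\le l<\dim\mathcal P_{d+1}-\dim\mathcal P_d .
$$
We denote by $\pi$ the representation of $K$ on $V$, so that $(\pi(X)f)(w)=-df_w(Xw)$ for $X\in\kg$ and $f\in\mathcal P_d$. For $u\in\RR^s$, let $\partial_u$ be the directional derivative on $\mathcal P_d$, extended by zero to $\RR^l$. Consider
$$
G=(\RR\times K)\ltimes V,\qquad \ggo=(\RR Z\oplus\kg)\ltimes V,\qquad \pg=\RR Z\oplus\mg\oplus V,
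$$
where $Z$ acts as the identity on $V$. Then $G/H$ is diffeomorphic to $K/H\times\RR^{n-r}$, where $n=r+1+\dim V$.

\begin{lemma}\label{deg}
There are maps $\phi_t$ as in Proposition \ref{limit} for which $(\pg,\mu)=\ag\ltimes V$, where $\ag=\RR Z\oplus\mg$ is abelian and
$$
D_{cZ+X}=c\Id-\partial_{Xw_0},\qquad c\in\RR,\ X\in\mg .
$$
\end{lemma}

\begin{proof}
Define $T_t\in \mathrm{GL}(V)$ by $(T_tf)(x)=f(w_0+x/t)$ on $\mathcal P_d$ and as the identity on $\RR^l$. Since $H$ fixes $w_0$, it commutes with $T_t$. By the chain rule,
$$
T_t\pi(X)T_t^{-1}=-t\,\partial_{Xw_0}+\pi(X),\qquad X\in\kg .
$$
Let $\phi_t$ be the identity on $\hg\oplus\RR Z$, $t\Id$ on $\mg$ and $T_t$ on $V$. For $X,X'\in\mg$ and $f\in V$, the bracket $\lb_t=\phi_t\cdot\lb$ satisfies
$$
[X,X']_t=t^{-2}[X,X']_\hg+t^{-1}[X,X']_\mg,\qquad [X,f]_t=-\partial_{Xw_0}f+t^{-1}\pi(X)f .
$$
The remaining brackets do not depend on $t$, and the lemma follows by letting $t\to\infty$.
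\end{proof}

We now fix the inner product on $\pg$. The summands $\RR Z$, $\mg$, $\mathcal P_d$ and $\RR^l$ are orthogonal, $\RR^l$ has its standard inner product, and
$$
|Z|=1,\qquad |X|=2\sqrt r\,|Xw_0|\quad(X\in\mg).
$$
On $\mathcal P_d$ the monomials are orthogonal and $|x^\alpha|^2=|\alpha|!\,\alpha!$. On each homogeneous component this is a multiple of the Fischer inner product $f(\partial)g$, so it is $\mathrm O(s)$-invariant. The weights are chosen so that the derivatives become the backward shifts of the Drury--Arveson space (see \cite{A}). The resulting inner product on $\pg$ is $\Ad(H)$-invariant. We set
$$
\nu=\binom{d+s-1}{s-1}+l,\qquad \delta=d^{-2/5}.
$$

\begin{lemma}\label{spec}
Let $u\in\RR^s$ be a unit vector and let $S$ and $A$ be the symmetric and skew-symmetric parts of $\partial_u$. Then:
\begin{itemize}
\item[i)] $\|\partial_u\|\le1$;
\item[ii)] the sum of the negative eigenvalues of $[S,A]$ is at least $-\nu/2$;
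\item[iii)] any interval of length $2\delta$ contains at most $11\,\nu\, d^{4/5}$ eigenvalues of $S$, counted with multiplicity.
\end{itemize}
\end{lemma}

\begin{proof}
By $\mathrm O(s)$-invariance we may assume that $\partial_u=\partial/\partial x_1=:D$. Fix $\alpha_2,\dots,\alpha_s$ with sum $b\le d$, and let $e_j$, $0\le j\le d-b$, be the normalized monomial with $\alpha_1=j$. Then $De_0=0$ and
$$
De_j=w_je_{j-1},\qquad w_j=\sqrt{\tfrac{j}{j+b}}\qquad(j\ge1).
$$
Counting each basis vector of $\RR^l$ as a chain of length one, $V$ is an orthogonal sum of $\nu$ such chains. The weights $w_j$ are non-decreasing and $\sqrt{j/d}\le w_j\le1$, which gives i).

On a chain, $[S,A]=\unm(D^tD-DD^t)$ is diagonal with entries $\unm(w_j^2-w_{j+1}^2)$, where $w_0=w_{d-b+1}=0$. The negative entries telescope to a sum which is at least $-\unm$. This proves ii).

For iii), we work on one chain, where $S$ is tridiagonal with off-diagonal entries $w_j/2$. The number of eigenvalues in $[c-\delta,c+\delta]$ is the largest dimension of a subspace on which $|(S-c)x|\le\delta|x|$. Replace $w_j$ by $w_j'=\delta\lceil w_j/\delta\rceil$. This changes $S$ by an operator of norm at most $\delta$, so it is enough to count the eigenvalues of the new matrix in $[c-2\delta,c+2\delta]$.

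The indices $j\ge1$ split into at most $1+1/\delta$ consecutive blocks on which $w_j'$ is constant, and we regard $j=0$ as one more block. Deleting the entries which join different blocks is a perturbation of rank at most $2(1+1/\delta)$, and so it changes the count by at most this number. A block of length $L$ and weight $w'$ has eigenvalues $w'\cos\frac{\pi i}{L+1}$, $1\le i\le L$. Since $|\cos\theta-\cos\theta'|\ge2(\theta-\theta')^2/\pi^2$ on $[0,\pi]$, at most $1+2L\sqrt{2\delta/w'}$ of them lie in an interval of length $4\delta$. Using $w_j'\ge\sqrt{j/d}$, the total for the chain is at most
$$
1+3\Big(1+\frac1\delta\Big)+2\sqrt{2\delta}\sum_{j=1}^d\Big(\frac dj\Big)^{1/4}\le\frac7\delta+4d\sqrt\delta\le 11\,d^{4/5}.\qedhere
$$
\end{proof}

\begin{theorem}\label{solv}
There is a constant $C_2$, depending only on $r$, with the following property. If $j=\lceil C_2\,\nu\, d^{4/5}\rceil$ and $k=2j+r+1\le n-1$, then the metric Lie algebra $\ag\ltimes V$ of Lemma \ref{deg} has $\Ricci_k<0$.
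\end{theorem}

\begin{proof}
Let $v=a+y\ne0$, where $a=cZ+X\in\ag$ and $y\in V$. Write $Xw_0=\tau u$ with $\tau\ge0$ and $|u|=1$, and set
$$
\sigma^2=c^2+\tau^2+|y|^2>0 .
$$
By Lemma \ref{spec} i), $\|D_a\|\le|c|+\tau$, and $\|D_b\|\le2|b|$ for all $b\in\ag$. By \eqref{curv} and the first Bianchi identity, a component of $R$ with two arguments $b,b'\in\ag$ and two unit arguments in $V$ is at most $6\|D_b\|\|D_{b'}\|$ in absolute value. A component with four unit arguments in $V$ is at most $2(r+1)$ in absolute value. Expanding $\la R(w,v)v,w\ra$, we obtain a constant $C_1$, depending only on $r$, such that
\begin{equation}\label{crude}
|\la R_vw,w\ra|\le C_1\sigma^2\qquad\text{for every unit vector } w\perp v .
\end{equation}

We need a finer estimate for unit vectors $x\in V\cap v^\perp$. Take $a_0=Z$ and an orthonormal basis $a_1,\dots,a_r$ of $\mg$. Then $S_{a_0}=\Id$ and $\|S_{a_i}\|\le 1/(2\sqrt r)$ for $i\ge1$. Since $x\perp y$, \eqref{curv} gives
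$$
\la R(x,y)y,x\ra\le-|y|^2+2r\cdot\tfrac1{4r}|y|^2=-\unm|y|^2 .
$$
The terms which are linear in both $a$ and $y$ have three arguments in $V$, so they vanish. With $S$ and $A$ as in Lemma \ref{spec}, we therefore get
\begin{equation}\label{fine}
\la R_vx,x\ra\le-|(c-\tau S)x|^2-\tau^2\la[S,A]x,x\ra-\unm|y|^2 .
\end{equation}

Let $C_2=\max\{11,\,5(1+(r+1)C_1)\}$. We claim that all but at most $j$ eigenvalues of $(c-\tau S)^2$ are at least $\delta^2(c^2+\tau^2)/5$. If $|c|\ge2\tau$, all of them are at least $c^2/4\ge(c^2+\tau^2)/5$. If $|c|<2\tau$, then by Lemma \ref{spec} iii) all but at most $j$ of them exceed $\delta^2\tau^2$, and $\tau^2\ge(c^2+\tau^2)/5$. This proves the claim.

Now let $E\subset v^\perp$ be a subspace of dimension $k$. Since $\dim\ag=r+1$, it has an orthonormal basis whose first $2j$ vectors $x_i$ lie in $V$. The sum $\sum|(c-\tau S)x_i|^2$ is at least the sum of the $2j$ smallest eigenvalues of $(c-\tau S)^2$. We apply \eqref{fine} and Lemma \ref{spec} ii) to these vectors and \eqref{crude} to the other $r+1$. The trace of $R_v$ over $E$ is then at most
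$$
\Big(-\frac{j\delta^2}5+\frac\nu2+(r+1)C_1\Big)\sigma^2 .
$$
This is negative because $j\delta^2\ge C_2\nu$ and $\nu\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Every large $n$ is equal to $r+1+\dim V$ for suitable $d$ and $l$. We have $\nu\le2(d+2)^{s-1}$ and $n\ge d^s/s!$. Hence the number $k$ in Theorem \ref{solv} satisfies
$$
k\le C'd^{\,s-1/5}\le Cn^{1-\frac1{5s}},
$$
with constants depending only on $r$ and $s$. In particular, $k\le n-1$ for large $n$. The result now follows from Lemma \ref{deg} and Proposition \ref{limit}.
\end{proof}

\section{Topological obstructions}

From now on, $G$ is a connected Lie group acting transitively and effectively by isometries on $M^n$, with compact isotropy group $H$ at a point $p$. We take $K\supset H$ as in Section \ref{maxcomp}, and we identify each element of $\ggo$ with its Killing field. We say that $X\in\kg$ is \emph{essential} if it generates a circle which acts non-trivially on $K/H$. Since the circles in $K$ generate a dense subgroup, essential elements exist whenever $\dim K/H>0$.

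\subsection{Elliptic geodesics}
A non-contractible homogeneous manifold is known to contain a closed geodesic (see \cite{LZ}). What we need is a geodesic which is an orbit, with control on the spectrum of its generator.

\begin{lemma}\label{geod}
If $X$ is essential, then the closure of $\Ad(G)X$ contains an element $Y$ such that $Y_p\ne0$ and $(\nabla_YY)_p=0$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the closure of $\Ad(G)X$. We first show that $\{Y\in\mathcal O:|Y_p|\le b\}$ is compact for every $b$. Otherwise, it contains a sequence $Y_i\to\infty$, and after passing to a subsequence $Y_i/\|Y_i\|$ converges to a non-zero element $Y_\infty\in\hg$. All the $\ad Y_i$ have the same eigenvalues, so $\ad Y_\infty$ is nilpotent. It is also semisimple, because $H$ is compact. Thus $Y_\infty$ is a central element of $\ggo$ which lies in $\hg$, and this contradicts effectiveness.

Suppose that the lemma is false, and consider $f=\unm|X|^2$ on $M$, whose gradient is $-\nabla_XX$. If $Y=\Ad(g^{-1})X$, then
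$$
f(gp)=\unm|Y_p|^2,\qquad |\grad f|(gp)=|(\nabla_YY)_p| .
$$
By the compactness just proved, $|\grad f|$ is bounded above on $\{f\le b\}$ and bounded away from zero on $\{a\le f\le b\}$, for all $0<a<b$. Hence, for any $a>0$, the flow of $-\grad f$ carries the compact set $K\cdot p$ into $\{f\le a\}$ in finite time.

The manifold $M$ has bounded curvature and positive injectivity radius. For small $a$, the orbit of any $x\in\{f\le a\}$ under the circle $\exp(\RR X)$ is therefore short enough to have a center of mass \cite{Ka}. This point depends continuously on $x$, is fixed by the circle, and is joined to $x$ by a unique short geodesic. So the inclusion $K/H=K\cdot p\to M$ is homotopic to a map into the fixed point set of the circle.

Composing with the equivariant retraction $\Pi$, we find that the identity of $K/H$ is homotopic to a map into the fixed point set of the circle in $K/H$. This map is not surjective, since $X$ is essential. As $K/H$ is a closed connected manifold of positive dimension, this is impossible by the mod $2$ degree.
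\end{proof}

\begin{proposition}\label{osc}
Let $X$ be essential and suppose that $\ad X$ has $q$ distinct eigenvalues on $\ggo\otimes\CC$. Then there exist a unit vector $v\in T_pM$, a Hermitian operator $\Theta$ on $v^\perp\otimes\CC$ and real numbers $\omega_1,\dots,\omega_q$ such that, for
$$
F(\omega)=(\omega-\Theta)^2-R_v,
$$
the kernels of $F(\omega_1),\dots,F(\omega_q)$ span $v^\perp\otimes\CC$. If $M$ has $\Ricci_k<0$, then
\begin{equation}\label{count}
n-1\le q\,(k-1).
\end{equation}
\end{proposition}

\begin{proof}
The operator $\ad X$ is annihilated by a polynomial of degree $q$ with simple imaginary roots. By continuity, so is $\ad Y$, for $Y$ as in Lemma \ref{geod}. Rescale $Y$ so that $v=Y_p$ is a unit vector. Then $\ad Y$ is diagonalizable over $\CC$, with eigenvalues among certain imaginary numbers $-i\omega_1,\dots,-i\omega_q$.

Let $\psi_t=\exp(tY)$. The curve $\psi_t(p)$ is a geodesic, and $\Omega=(\nabla Y)_p$ is skew-symmetric with $\Omega v=0$. If we write a vector field along this geodesic as $d\psi_t\,y(t)$, with $y(t)\in T_pM$, its covariant derivative is $d\psi_t(y'+\Omega y)$. The Jacobi equation for the component of $y$ in $v^\perp$ is thus
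$$
\Big(\frac d{dt}+\Omega\Big)^2y+R_vy=0 .
$$
Every $W\in\ggo$ restricts to a Jacobi field, for which $y(t)=(e^{-t\ad Y}W)_p$. If $W\in\ggo\otimes\CC$ satisfies $[Y,W]=-i\omega W$, then $y(t)=e^{i\omega t}W_p$. So, with $\Theta=i\Omega$, the component of $W_p$ orthogonal to $v$ lies in $\ker F(\omega)$. These components span $v^\perp\otimes\CC$ by transitivity.

In particular, one of the kernels has dimension at least $(n-1)/q$. On that kernel, $\la R_vy,y\ra=|(\omega-\Theta)y|^2\ge0$. Hence $R_v$ has at least $(n-1)/q$ non-negative eigenvalues, and \eqref{count} follows.
\end{proof}

\subsection{Counting frequencies}
In general there is no bound for $q$, so we estimate the number of real roots of $\det F$ directly. We apply Jensen's formula to a Birman--Schwinger determinant, a standard technique in spectral theory (see e.g.\ \cite{DHK}). The point is that the estimate does not depend on $\Theta$ or on the dimension.

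\begin{lemma}\label{zeros}
Let $\Theta$ and $R$ be Hermitian matrices, and suppose that the sum of the $k$ largest eigenvalues of $R$ is negative. Then $\det((\omega-\Theta)^2-R)$ has at most $e^{25k/2}$ real roots, counted with multiplicity.
\end{lemma}

\begin{proof}
After rescaling $R$, $\Theta$ and $\omega$, we may assume that the $k$-th largest eigenvalue of $R$ is $-1$. Let $P$ be the positive part of $R+\Id$ and let $Q=P-R$. Then
$$
P\ge0,\qquad \tr P<k,\qquad Q\ge\Id .
$$
We may assume that $P\neq0$, as otherwise there are no real roots. Set $L(\omega)=(\omega-\Theta)^2+Q$ and, for real $x$,
$$
T_x=\big((x-\Theta)^2+\tfrac34\big)^{1/2},\qquad
\varphi(x)=\tr(PT_x^{-2})=\sum_j\frac{p_j}{(x-\theta_j)^2+\frac34}.
$$
Here the $\theta_j$ are the eigenvalues of $\Theta$, and $p_j\ge0$, $\sum p_j=\tr P$. It follows that
\begin{equation}\label{phi}
\varphi\le\frac{4k}3,\qquad \int_\RR\varphi\le\frac{2\pi k}{\sqrt3},\qquad |(\log\varphi)'|\le\frac2{\sqrt3}.
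\end{equation}

Let $\omega=x+iy$ with $|y|\le\unm$. The Hermitian part of $T_x^{-1}L(\omega)T_x^{-1}$ is at least $\Id$, so this matrix has an inverse of norm at most one. Hence the trace norm of
$$
B(\omega)=P^{1/2}L(\omega)^{-1}P^{1/2}
$$
is at most $\varphi(x)$. The function $\Delta(\omega)=\det(\Id-B(\omega))$ is therefore holomorphic on the strip $|y|<\unm$ and satisfies $|\Delta|\le e^{4k/3}$ there. Since $\det((\omega-\Theta)^2-R)=\Delta(\omega)\det L(\omega)$, we have to count the real zeros of $\Delta$.

For real $x$ we have $B(x)\ge0$, and so $\Delta(x)\ge1-\varphi(x)$ whenever $\varphi(x)\le1$. In particular, $\varphi\ge1$ at every real zero. Let $(\alpha,\beta)$ be a component of $\{\varphi>\unm\}$ which contains a zero, and let $\ell=\beta-\alpha$. By \eqref{phi}, $\ell\ge\sqrt3\log2>1$, and the lengths of all these components add up to at most $4\pi k/\sqrt3$.

The map $z=\tanh(\pi(\omega-\alpha)/2)$ takes the strip conformally onto the unit disc, and it takes $\alpha$ to $0$. Since $\Delta(\alpha)\ge\unm$, Jensen's formula gives
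$$
\sum_{\text{zeros}}\log\frac1{|z|}\le\frac{4k}3+\log2 .
$$
A zero in $(\alpha,\alpha+\ell/2]$ contributes at least $\log\coth(\pi\ell/4)\ge2e^{-\pi\ell/2}$ to this sum. The same argument applies at $\beta$, so the component contains at most
$$
\big(\tfrac{4k}3+\log2\big)e^{\pi\ell/2}\le e^ke^{\pi\ell/2}
$$
zeros. Each of the numbers $e^{\pi\ell/2}$ is larger than $2$, so their sum is at most their product. The number of real zeros is thus at most $\exp(k+2\pi^2k/\sqrt3)\le e^{25k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $G$ be the identity component of the isometry group of $M$. Suppose that $\dim K/H>0$. The multiplicity of a root $\omega$ of $\det F$ is at least $\dim\ker F(\omega)$, so by Proposition \ref{osc} there are at least $n-1$ real roots. Lemma \ref{zeros} gives $n\le e^{25k/2}+1<e^{13k}$, contrary to the hypothesis. Therefore $H=K$, and $M$ is diffeomorphic to $\RR^n$.

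A central element $W\in\ggo$ is a Killing field of constant length, so $\Ricci(W,W)=|\nabla W|^2\ge0$ by Bochner's formula, and $W=0$. Hence the center $\Gamma$ of $G$ is discrete, and it acts freely and properly on $M$. The quotient $\Gamma\backslash M$ is homogeneous with $\Ricci_k<0$, so it is also diffeomorphic to $\RR^n$. Thus $\Gamma$ is trivial and $G$ is linear. A Levi subgroup of $G$ then has finite center, so in its Iwasawa decomposition $N_0A_0K_0$ the group $K_0$ is compact. Since $H$ is maximal compact, $K_0$ fixes a point of $M$. It follows that the solvable group $\operatorname{Rad}(G)N_0A_0$ is transitive.
\end{proof}

For Lie groups with a large compact subgroup, \eqref{count} gives a much better bound.

\begin{proposition}\label{rank}
Let $U$ be a compact connected simple Lie group of rank $\rho$. There is $c>0$ such that, if a connected $n$-dimensional Lie group $G\supset U$ has a left-invariant metric with $\Ricci_k<0$, then $k\ge c\,n^{1-1/\rho}$.
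\end{proposition}

\begin{proof}
Here $H$ is trivial and we may take $K\supset U$. Fix $X\ne0$ in the Lie algebra of $U$ with $\exp(2\pi X)=e$. It is essential, and the eigenvalues of $\ad X$ are integer multiples of $i$.

Consider an irreducible $U$-submodule of $\ggo\otimes\CC$, and let $m$ be the largest coefficient of its highest weight with respect to the fundamental weights. The eigenvalues of $\ad X$ on it are $O(m)$. Since the Dynkin diagram is connected, each simple root occurs in at least $\rho$ positive roots. By Weyl's formula, the submodule thus has dimension at least $c'm^\rho$, with $c'>0$ depending only on $U$. Hence $q=O(n^{1/\rho})$, and the result follows from \eqref{count}.
\end{proof}

\section{The unimodular case}

We will obtain Theorem \ref{finvol} from the following more general statement.

\begin{theorem}\label{unim}
Suppose that $G$ is unimodular, that $M=G/H$ has $\Ricci_k<0$ and that $9(k-1)<n-1$. Then $M$ is a rank one symmetric space of non-compact type.
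\end{theorem}

\begin{proof}
We first note that $G$ is semisimple. This only requires $\Ricci<0$ and is known (see \cite{DLM}, \cite{D}), but we recall the short argument. The Killing form $B$ is negative definite on $\hg$, and we let $\pg$ be the $B$-orthogonal complement of $\hg$. An abelian ideal $\ag$ lies in the kernel of $B$, hence in $\pg$. As $G$ is unimodular, \cite[7.38]{B} gives, for $Y\in\ag$ and an orthonormal basis $\{X_i\}$ of $\pg$,
$$
\Ricci(Y,Y)=-\unm\sum_i|[Y,X_i]|^2+\tfrac14\sum_{i,j}\la[X_i,X_j]_\pg,Y\ra^2 .
$$
Choose $\{X_i\}$ to contain a basis of $\ag$, and add over this basis of $\ag$. The terms of the second sum in which exactly one of $X_i,X_j$ lies in $\ag$ cancel the first sum. The trace of $\Ricci$ over $\ag$ is therefore non-negative, so $\ag=0$.

The center of $G$ is discrete and acts freely and properly on $M$. Since symmetric spaces of non-compact type are simply connected, it is enough to prove the theorem for the quotient. So we assume that $G$ is an adjoint group. Then $\kg$ is the compact part of a Cartan decomposition $\ggo=\kg\oplus\qg$, with involution $\theta$.

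We claim that $\kg$ is spanned by elements $X$ which generate circles and for which $\ad X$ has at most nine distinct eigenvalues. A compact simple ideal of $\ggo$ is spanned by the conjugates of $i$ times a coroot, and these have at most seven eigenvalues. The sum of the compact ideals is a complement of $[\qg,\qg]$ in $\kg$, so it remains to consider $[\qg,\qg]$.

Let $\ag\subset\qg$ be a maximal abelian subspace. Then $[\ag,\qg]$ is spanned by the elements $X=E+\theta E$, where $E\neq0$ belongs to the space of a restricted root $\beta$. We can normalize $E$ so that $E$, $-\theta E$ and the coroot $H_\beta$ form a standard $\mathfrak{sl}_2$-triple (see \cite[Proposition 6.52]{Kn}). Then $X$ is conjugate over $\CC$ to $iH_\beta$. The eigenvalues of $\ad H_\beta$ are zero and the integers $2\la\alpha,\beta\ra/\la\beta,\beta\ra$, for $\alpha$ a restricted root, and these lie in $[-4,4]$. Thus $\exp(2\pi X)=e$ and $\ad X$ has at most nine eigenvalues. Every element of $\qg$ belongs to some such $\ag$, so the claim follows.

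If $\dim K/H>0$, one of these spanning elements is essential, and \eqref{count} gives $n-1\le9(k-1)$. This is excluded, so $H=K$. Therefore $M$ is symmetric of non-compact type and $R_v=-(\ad v)^2$ on $v^\perp\subset\qg$.

Finally, suppose that $M$ has rank $\rho\ge2$. We will find $v\ne0$ with
\begin{equation}\label{ker}
\dim\ker R_v\ge\frac{n-1}6 .
\end{equation}
This gives $6(k-1)\ge n-1$, a contradiction. If $M$ is reducible, take $v$ tangent to a factor of smallest dimension. If $M$ is irreducible and $v\in\ag$, then $\dim\ker R_v$ is $\rho-1$ plus the total multiplicity of the positive restricted roots which vanish on $v$. The total multiplicity of all positive roots is $n-\rho$, so it suffices to find $v$ for which the vanishing roots carry at least a sixth of it.

For $\rho=2$ such a $v$ exists because the roots lie on at most six lines. For $\rho\ge3$, take $v$ orthogonal to a subsystem of rank $\rho-1$: the one of the same type for the classical systems, including $BC_\rho$, and $B_3\subset F_4$, $D_5\subset E_6$, $E_6\subset E_7$ or $E_7\subset E_8$ otherwise. In each case the subsystem contains at least a quarter of the roots of each length, and the multiplicity of a root depends only on its length. This proves \eqref{ker}.
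\end{proof}

\begin{proof}[Proof of Theorem \ref{finvol}]
The universal cover $M$ of $N$ is homogeneous by Singer's theorem \cite{S}. The group of deck transformations is a lattice in the isometry group of $M$. Hence this isometry group is unimodular, and so is its identity component, to which we apply Theorem \ref{unim}.
\end{proof}

\begin{remark}
Applied to a unimodular Lie group acting on itself, the proof of Theorem \ref{unim} shows that a left-invariant metric with $\Ricci_k<0$ always has $k\ge1+(n-1)/9$. Indeed, the equality $H=K$ is impossible when $H$ is trivial. By Theorem \ref{flex}, no bound linear in $n$ holds without unimodularity, whatever the maximal compact subgroup of positive dimension may be.
\end{remark}

\end{document}
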